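# ON THE 2-CLASS FIELD TOWERS OF IMAGINARY QUADRATIC FIELDS WITH $\mathrm{Cl}_2(k)\simeq(2,2,2)$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Benjamin, Lemmermeyer and Snyder determined which imaginary quadratic fields with 2-class group $(2,2,2)$ and three negative prime discriminants have a 2-class field tower of length 2. We give a short proof that needs no classification of fields or groups, no class number formulas and no unit indices. One uniqueness assertion in their theorem is false as stated; we give counterexamples and prove a corrected form.

## 1. Introduction

For a number field $M$, let $\mathrm{Cl}_2(M)$ be its 2-class group and $M^1$ its Hilbert 2-class field. The fields $M^{n+1}=(M^n)^1$ form the 2-class field tower of $M$, and their union is written $M^\infty$. By the rank of a group we mean the least number of its generators.

A theorem of Blackburn [3] implies that the tower has length at most 3 when $\mathrm{Cl}_2(M^1)$ has rank 2. With this in mind, Benjamin, Lemmermeyer and Snyder [1] studied the imaginary quadratic fields $k$ with $\mathrm{Cl}_2(k)\simeq(2,2,2)$. Their main theorem decides when $k^2=k^3$ if three of the prime discriminants of $k$ are negative.

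Their proof sorts these fields into sixteen families. A presentation due to Koch then leaves seven possibilities for the largest quotient of class 2 of $\operatorname{Gal}(k^2/k)$, and each is treated separately. The group 32.036 of the tables [6] calls for class numbers and unit indices of fields of degree 8 and 16, and the group 32.033 for its Schur multiplier. Benjamin and Snyder [2] later proved, in a thirty-page paper, that a finite 2-group with two-generator commutator subgroup is metabelian if its abelianization has 4-rank at most 2 or 8-rank 0. That theorem can replace the class number computations for 32.036, but the classification and the determination of the ranks remain. We do not use it.

In this article we work with the Galois group over $\mathbb{Q}$, where the inertia groups and complex conjugation supply involutions. They reduce the problem to the vanishing of one linear map $\alpha$ between two planes over $\mathbb{F}_2$. If $\alpha\ne0$, a single short lemma shows that the tower stops at $k^2$; it takes the place of six of the seven cases in [1]. If $\alpha=0$, a comparison of ranks shows that the tower continues. Beyond basic class field theory, genus theory and quadratic reciprocity, we use only Shafarevich's bound for the number of relations.

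Several ingredients have earlier sources. The use of inertia and Frobenius elements as generators and relations goes back to Fröhlich and Koch; see [5], [7]. The middle step of Lemma 1 is a form of Blackburn's criterion for metacyclic groups [4], which we prove directly. The arrow notation is taken from [1]. So are two ideas in Section 6.2: counting the primes above the positive prime discriminant, and comparing with the class field of a quartic field.

## 2. The Main Results

Throughout, $k$ is an imaginary quadratic field with $\mathrm{Cl}_2(k)\simeq(2,2,2)$ and discriminant $d=d_1d_2d_3d_4$, where $d_1,d_2,d_3<0<d_4$ are prime discriminants. Let $p_i$ be the prime dividing $d_i$, and put
$$L=k(\sqrt{d_4}),\qquad G=\operatorname{Gal}(k^2/k),\qquad G_3=[G,G'].$$
The symbol 32.033 denotes group number 33 of order 32 in [6]. It is the wreath product $(2,2)\wr C_2$.

**Theorem 1.**

(1) *Exactly one unramified abelian extension $K/L$ of degree 16 has a Galois group of exponent at most 4. Among these extensions of degree 16, it is also the only one whose Galois group has both maximal rank and maximal 4-rank. The extension $K/k$ is normal, with group $G/G_3$.*

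(2) *The following conditions are equivalent:*

- i) $k^2\ne k^3$;
- ii) $\operatorname{rank}\mathrm{Cl}_2(k^1)=3$;
- iii) $G/G_3\simeq 32.033$;
- iv) *for a suitable numbering of $d_1,d_2,d_3$,*
$$(d_1/p_2)=(d_2/p_3)=(d_3/p_1)=(d_1/p_4)=-1,\qquad (d_4/p_2)=(d_4/p_3)=1;$$
- v) *at least two of $p_1,p_2,p_3$ split in $\mathbb{Q}(\sqrt{d_4})$.*

*When they fail, $\operatorname{rank}\mathrm{Cl}_2(k^1)=2$.*

Part (2) is all of part (2) of [1, Theorem 1], with condition v) added.

Part (1) differs from the statement in [1]. There $K$ is described as the unique extension of degree 16 for which $\mathrm{Cl}_2(K)$ has maximal rank. *That statement is false in general*: Appendix A shows that it fails for $d=-1380$ and $d=-10020$. It does follow from (1) whenever $\#\mathrm{Cl}_2(L)=16$, since then $K$ is the only candidate. By Section 6.2, this includes all fields satisfying i)–v).

## 3. Commutator Subgroups and Relations

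For a finite 2-group $S$ we put $S_3=[S',S]$ and $S_4=[S_3,S]$, and we write $S^4$ for the subgroup generated by the fourth powers. The Frattini subgroup $\Phi(S)$ is generated by the squares, and elements that generate $S$ modulo $\Phi(S)$ generate $S$. Since $S$ is nilpotent, normal subgroups $P,Q$ of $S$ satisfy
$$P\subseteq Q[P,S]\ \Longrightarrow\ P\subseteq Q. \tag{3.1}$$

**Lemma 1.** *Let $\Gamma$ be a finite 2-group with $\Gamma/\Gamma'$ elementary. Suppose that there are $x,y\in\Gamma$ with*
$$\Gamma'=\langle x^2,y^2\rangle\Gamma_3,\qquad [x,y]\equiv y^2 \pmod{\Gamma_3}.$$
*Then $\Gamma'$ is abelian of rank at most 2.*

*Proof.* Put $N=\Gamma'=\Phi(\Gamma)$, and consider the normal subgroup $B=\langle x,y\rangle N$. We have $\Phi(B)\subseteq N\subseteq\Phi(B)[N,\Gamma]$. Hence $\Phi(B)=N$ by (3.1), and $B=\langle x,y\rangle$.

Let $D=\Phi(N)[N,B]$. For $b\in B$ and $g\in\Gamma$ we have $b^g=bn$ with $n\in N$, so $(b^2)^g=(bn)^2\equiv b^2 \pmod D$. These squares $b^2$ generate $N$. Thus $\Gamma_3\subseteq D$, and $c=[x,y]$ satisfies
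$$c\equiv y^2\pmod D. \tag{3.2}$$
The group $N/B'=\Phi(B/B')$ is generated by $x^2$ and $y^2$, and by (3.2) its Frattini subgroup contains $y^2$. So $N/B'$ is cyclic.

We claim that $B'$ is cyclic too. Compute in $B/\Phi(B')B_4$, where $B'$ is elementary and $B_3$ is central. For $g,h\in B$ we find
$$[g^2,h]=[g,h]^g[g,h]=[[g,h],g]\in B_3.$$
Therefore $[N,B]\subseteq B_3$ is central, and $[n^2,h]=[[n,h],n]=1$ for $n\in N$. So $D$ is central, and (3.2) gives
$$[c,y]=1,\qquad [c,x]=[y^2,x]=[[y,x],y]=1.$$
Thus $c$ is central in this quotient, which means that $B_3\subseteq\Phi(B')B_4$ in $B$. By (3.1), $B_3\subseteq\Phi(B')$. As $B'=\langle c\rangle B_3$, the claim follows.

Now $\Gamma$ acts on the cyclic group $B'$, whose automorphism group is abelian. Hence $N=\Gamma'$ centralizes $B'$. Since $N/B'$ is cyclic, $N$ is abelian of rank at most 2. □

**Remark.** It is asserted in [1, §6.6] that some finite 2-group $S$ with $S/S_3\simeq32.036$ has $S''\ne1$. Lemma 1, with $x=a_1a_2$ and $y=a_3$ in the notation used there, shows that no such group exists. This also follows from [2] and [1, Proposition 13].

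**Lemma 2.** *Let $H$ be a finite 2-group with $H/H'$ elementary, and let $A$ be a subgroup of index 2. Then $H_3A'=A^4A'$.*

*Proof.* We may assume $A'=1$ and write $A$ additively. An element of $H\setminus A$ acts on $A$ as an automorphism $t$ with $t^2=1$. Then $H'=(1-t)A$ and $H_3=(1-t)^2A=(1-t)2A$. Since $2A\subseteq H'$ is killed by $1+t$, the map $t$ is $-1$ on $2A$. Hence $H_3=4A$. □

**Shafarevich's Bound.** Let $M$ be a totally complex field of degree $2n$, and let $r=\operatorname{rank}\mathrm{Cl}_2(M)$. Then the pro-2 group $\operatorname{Gal}(M^\infty/M)$ has a minimal presentation with $r$ generators and at most $r+n$ relations. See [10], [7, Chapter 11] or [9, §10.7]. We need the following standard consequence.

**Proposition 1.** *Assume in addition that $\mathrm{Cl}_2(M)$ is elementary. Let $S$ be the Galois group of a finite normal unramified 2-extension of $M$ containing $M^2$. Then $\operatorname{rank}S'/S_3\ge\binom r2-n$.*

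*Proof.* Write $\operatorname{Gal}(M^\infty/M)=F/R$, where $F$ is free pro-2 on $x_1,\dots,x_r$ and $R\subseteq\Phi(F)$ is normally generated by at most $r+n$ elements. Put $P=\Phi(\Phi(F))[\Phi(F),F]$. The group $\Phi(F)/P$ is central in $F/P$, and the elements $x_i^2$ and $[x_i,x_j]$, $i<j$, form an $\mathbb{F}_2$-basis of it. So $\Phi(F)/PR$ has rank at least $r+\binom r2-(r+n)$.

The group $F/PR$ has class at most 2. It is therefore metabelian, and hence a quotient of $S/S_3$. Its commutator subgroup is $\Phi(F)/PR$ because $\mathrm{Cl}_2(M)$ is elementary. □

## 4. The Galois Group over $\mathbb{Q}$

Consider the finite 2-groups
$$\Gamma=\operatorname{Gal}(k^3/\mathbb{Q})\ \supset\ H=\operatorname{Gal}(k^3/k)\ \supset\ A=\operatorname{Gal}(k^3/L)\ \supset\ N=\operatorname{Gal}(k^3/k^1).$$
We have $H/H_3\simeq G/G_3$ and $\operatorname{rank}N=\operatorname{rank}\mathrm{Cl}_2(k^1)$, and $k^2=k^3$ holds exactly when $N$ is abelian. From $L\subseteq k^1$ we get $L^2\subseteq k^3$; in particular $A/A'\simeq\mathrm{Cl}_2(L)$.

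By genus theory, $k^1=\mathbb{Q}(\sqrt{d_1},\dots,\sqrt{d_4})$. Hence $N=H'=\Gamma'=\Phi(\Gamma)$. The $\mathbb{F}_2$-space $X=\Gamma/N$ has a basis $e_1,\dots,e_4$, where $e_i$ changes the sign of $\sqrt{d_i}$ and fixes the other three square roots. The subspace $V=H/N$ consists of the vectors with coordinate sum 0, and
$$U=A/N=\{0,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3\}.$$

Conjugation by $\Gamma$ does not change $a,b\in H$ modulo $H'$, so it does not change $[a,b]$ modulo $H_3$. Thus $\Gamma_3=H_3$. The group $W=N/H_3$ is elementary, since $[a,b]^2\equiv[a^2,b]\equiv1\pmod{H_3}$; we write it additively. Commutators and squares induce an alternating bilinear map $[\ ,\ ]:X\times X\to W$ and a map $q:X\to W$, with
$$q(x+y)=q(x)+q(y)+[x,y].$$

**Ramified Primes.** Let $\mathfrak p_j$ be the prime of $k$ above $p_j$, and let $f_j\in V$ be its Artin symbol. Fix a prime of $k^3$ above $\mathfrak p_j$. Its inertia group in $\Gamma$ is generated by an involution $\sigma_j$ with image $e_j$. The decomposition group normalizes $\langle\sigma_j\rangle$ and so centralizes it. In particular, $\sigma_j$ commutes with a lift of $f_j$. Complex conjugation is an involution with image $e_1+e_2+e_3$. Therefore
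$$q(e_j)=0,\qquad [e_j,f_j]=0,\qquad q(e_1+e_2+e_3)=0. \tag{4.1}$$

By genus theory the classes of the $\mathfrak p_j$ generate the 2-torsion of the class group, so the $f_j$ span $V$. The product of the $\mathfrak p_j$ with $d_j\neq-4$ is principal, generated by the square root of the squarefree part of $d$. As $\dim V=3$, this gives the only linear relation among the $f_j$. It has at least three terms, one of which is $f_4$. Hence
$$f_1,f_2,f_3\ \text{ is a basis of } V,\qquad f_4\notin\{0,f_1,f_2,f_3\}. \tag{4.2}$$

For $i\ne j$ write $i\to j$ if $(d_i/p_j)=-1$. Since $\mathfrak p_j$ has norm $p_j$, the element $f_j$ multiplies $\sqrt{d_i}$ by $(d_i/p_j)$. As $f_j\in V$, we obtain $f_j=\sum_{i\to j}(e_i+e_j)$. For distinct $i,j\le3$, quadratic reciprocity gives:

**(R)** If $d_i=-4$, then $i\to j$. If $d_i,d_j\ne-4$, exactly one of $i\to j$ and $j\to i$ holds.

**Two Linear Maps.** Define $\alpha,\beta:U\to W$ by
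$$\alpha(u)=[e_1,u],\qquad \beta(u)=[e_4,u].$$

**Proposition 2.** *For $u\in U$, $j\le3$ and $v\in V\setminus U$ we have*
$$q(u)=[e_j,u]=\alpha(u),\qquad q(e_4+u)=[v,u]=(\alpha+\beta)(u).$$
*Moreover $[U,U]=0$, and $\alpha+\beta:U\to W$ is bijective.*

*Proof.* By (4.1), $q$ vanishes on the coset $e_j+U=\{e_1,e_2,e_3,e_1+e_2+e_3\}$. So $0=q(e_j+u)=q(u)+[e_j,u]$, which is the first formula. It implies $[e_i+e_j,u]=0$ for $i,j\le 3$, that is, $[U,U]=0$. The second formula follows, because $q(e_4)=0$ and $v\in e_1+e_4+U$.

Since $N=H'$, we now have $W=[V,V]=(\alpha+\beta)(U)$. Proposition 1 for $M=k$ gives $\dim W\ge3-1=2$, so $\alpha+\beta$ is bijective. □

For $j\le3$ put
$$u_j=\sum_{i\le3,\ i\to j}(e_i+e_j)\in U,\qquad w_j=[e_j,e_4]\in W.$$
Let $\varepsilon_j=1$ if $4\to j$, and $\varepsilon_j=0$ otherwise. The formula for $f_j$ and the relation $[e_j,f_j]=0$ then read
$$f_j=u_j+\varepsilon_j(e_j+e_4),\qquad \alpha(u_j)=\varepsilon_jw_j. \tag{4.3}$$

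## 5. The Group $G/G_3$

*Proof of Theorem 1 (1).* By Proposition 2, $A/H_3$ is abelian of order $\#U\cdot\#W=16$. Lemma 2 therefore gives $H_3=A^4A'$. So the fixed field $K$ of $H_3$ is the maximal unramified abelian extension of $L$ of exponent dividing 4. It has degree 16, and hence is the only such extension of that degree. It is normal over $k$ with group $H/H_3\simeq G/G_3$.

The group $\operatorname{Gal}(K/L)$ has the same rank and 4-rank as $\mathrm{Cl}_2(L)$. Both are therefore maximal among the quotients of $\mathrm{Cl}_2(L)$, and their sum is 4. Any quotient $Q$ of order 16 with these two ranks has $(Q:Q^4)=16$, so its exponent is at most 4. □

**Proposition 3.** *We have $G/G_3\simeq32.033$ if and only if $\alpha=0$.*

*Proof.* Let $\alpha=0$. Then $A/H_3$ is elementary and $\beta$ is bijective. For $v\in V\setminus U$, the value $q(v+u)=q(v)+\beta(u)$ is 0 for some $u\in U$. So $H/H_3$ contains an involution $t$ outside $A/H_3$. If $a,b\in A/H_3$ lift a basis of $U$, then $[a,t],[b,t]$ is a basis of $W$. Hence $a,b,a^t,b^t$ is a basis of $A/H_3$, and $H/H_3\simeq(2,2)\wr C_2$.

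Conversely, the wreath product has an elementary abelian subgroup of index 2. This gives a plane in $V$ on which $q$ and $[\ ,\ ]$ vanish. A plane other than $U$ contains some $u\in U\setminus\{0\}$ and some $v\notin U$, and $[v,u]\ne0$ by Proposition 2. So the plane is $U$, and $\alpha=0$. □

**Proposition 4.** *Each of the conditions* iv) *and* v) *is equivalent to $\alpha=0$.*

*Proof.* Clearly iv) implies v). Assume v), say $\varepsilon_2=\varepsilon_3=0$. By (4.2) and (4.3), $f_2,f_3$ is a basis of $U$ on which $\alpha$ vanishes.

Now assume $\alpha=0$; we prove iv). The vectors $f_1,f_2,f_3$ do not all lie in $U$, so we may number them so that $\varepsilon_1=1$. Then $w_1=0$ by (4.3). As $\beta$ is bijective, $w_2=\beta(e_1+e_2)$ and $w_3=\beta(e_1+e_3)$ form a basis of $W$. Thus (4.3) gives $\varepsilon_2=\varepsilon_3=0$, that is, $(d_4/p_2)=(d_4/p_3)=1$.

Next, $0=[e_4,f_4]=\sum_{i\to4}w_i$ rules out $2\to4$ and $3\to4$. Since $f_4\neq0$, we get $1\to4$ and $f_4=e_1+e_4$. By (4.2), the vectors
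$$u_1=f_1+f_4,\qquad u_2=f_2,\qquad u_3=f_3$$
are nonzero and not all equal.

It remains to find a directed cycle through $1,2,3$; interchanging 2 and 3 if necessary then gives iv). If no $d_i$ is $-4$, there are exactly three arrows among $1,2,3$ by (R), one for each pair. Every vertex $j$ receives one, since $u_j\ne0$, so they form a cycle.

If $d_l=-4$, name the other two indices $i,j$ so that $i\to j$. By (R) we have $l\to i$ and $u_i=u_j=e_l+e_i$. Hence $u_l\notin\{0,e_l+e_i\}$, which forces $j\to l$. The cycle is $l\to i\to j\to l$. □

## 6. The Length of the Tower

By Propositions 3 and 4, it remains to determine the rank of $N$ in the cases $\alpha\ne0$ and $\alpha=0$, and to decide whether $N$ is abelian.

### 6.1. $G/G_3\not\simeq32.033$.

**Proposition 5.** *If $\alpha\ne0$, then $N$ is abelian of rank 2.*

*Proof.* It suffices to find $x,y\in X$ such that $q(x),q(y)$ is a basis of $W$ and $[x,y]=q(y)$. Lemma 1 then applies to any lifts of $x$ and $y$, while $\operatorname{rank}N\ge\dim W=2$.

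Suppose $\beta\ne0$. The kernels of $\alpha$ and $\beta$ each contain at most one of the three nonzero vectors of $U$, so some $x\in U$ lies in neither. Then $\alpha(x)$ and $\beta(x)$ are nonzero, and they are distinct because $\alpha+\beta$ is injective. By Proposition 2 there is a $y\in e_4+U$ with $q(y)=\beta(x)$. Since $q(x)=\alpha(x)$ and $[x,y]=\beta(x)$, this pair will do.

Suppose $\beta=0$. Then $\alpha$ is bijective and $w_1=w_2=w_3$. Some $u_j$ is nonzero by (R), so $w_1\ne0$ by (4.3). Take $x=e_1+e_4$, and choose $y\in U$ with $\alpha(y)\notin\{0,w_1\}$. Then $q(x)=w_1$ and $[x,y]=\alpha(y)=q(y)$. □

### 6.2. $G/G_3\simeq32.033$.

**Proposition 6.** *If $\alpha=0$, then $\mathrm{Cl}_2(L)\simeq(2,2,2,2)$, and $N$ is nonabelian of rank 3.*

*Proof.* We first show that $\operatorname{rank}N\le3$. Let $S$ be the normal closure of $\sigma_4$ in $\Gamma$. As $[e_4,U]=\beta(U)=W$, we have $N\subseteq S[N,\Gamma]$. By (3.1), $S=\langle\sigma_4\rangle N$.

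Let $C$ be the centralizer of $\sigma_4$ in $\Gamma$. Its image in $X$ contains $e_4\notin V$ and $f_4\in V\setminus\{0\}$, so $(\Gamma:CS)\le4$. The conjugates of $\sigma_4$ therefore fall into at most four classes under $S$. Representatives $s_1,\dots,s_4$ of these classes (repeated if necessary) generate $S/S'$, and hence $S$. They are involutions outside the subgroup $N$ of index 2, so $N$ consists of the words of even length in them. Thus $N=\langle s_1s_2,s_1s_3,s_1s_4\rangle$.

Since $q$ vanishes on $U$, we have $\Phi(A)\subseteq H_3=A^4A'$. Every square in the abelian 2-group $A/A'$ is then a fourth power, so this group is elementary. Hence $A'=H_3$ and $\mathrm{Cl}_2(L)\simeq(2,2,2,2)$. Proposition 1 for $M=L$ yields
$$\operatorname{rank}A'/A_3\ge\tbinom42-2=4. \tag{6.1}$$
So $N$ has a subgroup $A'$ of rank greater than its own, and $N$ is not abelian.

Finally, suppose that $N=\langle a,b\rangle$. As $N/A'=W\simeq(2,2)$, the group $A'$ is the normal closure in $N$ of $a^2$, $b^2$ and $[a,b]$. But $N\subseteq A$ centralizes $A'/A_3$, so these three elements generate $A'/A_3$. This contradicts (6.1). □

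Propositions 3–6 together prove Theorem 1 (2).

Numerical examples: the discriminants $-1155=(-3)(-7)(-11)\cdot5$ and $-6132=(-7)(-3)(-4)\cdot73$ both have 2-class group $(2,2,2)$. Of the primes $3,7,11$, only 11 splits in $\mathbb{Q}(\sqrt5)$, so the first tower has length 2. Both 2 and 3 split in $\mathbb{Q}(\sqrt{73})$, so the second has length at least 3.

## Appendix A

We show that the field $K$ of Theorem 1 cannot in general be characterized by the maximality of $\operatorname{rank}\mathrm{Cl}_2(K)$. Nothing above depends on this appendix. We use the following result of Lemmermeyer [8, Theorem 1 and §§3.2–3.4].

*Let $d=-4p\ell\ell'$ with primes $p\equiv5$, $\ell\equiv3$, $\ell'\equiv7\pmod 8$ such that $(\ell/p)=(\ell'/p)=-1$. Let $2^{n+1}$ be the 2-class number of $\mathbb{Q}(\sqrt{-\ell\ell'})$. Then $\mathrm{Cl}_2(k)\simeq(2,2,2)$, $k^2=k^3$, and $\operatorname{Gal}(k^2/k(\sqrt p))\simeq(4,2^{n+1})$.*

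For these fields $d_4=p$ and $A\simeq(4,2^{n+1})$. The unramified abelian extensions of degree 16 of $L$ are the fixed fields of the subgroups $J\subseteq A$ of order $2^{n-1}$, and the fixed field of $J$ has 2-class group $J$. Counting reduced forms gives the class numbers in the following table.

| $d$ | $p$ | $\ell$ | $\ell'$ | $h(-4\ell\ell')$ | $A$ |
|---|---|---|---|---|---|
| $-1380$ | 5 | 3 | 23 | 8 | $(4,8)$ |
| $-10020$ | 5 | 3 | 167 | 16 | $(4,16)$ |

For $d=-1380$ there are three subgroups $J$, all of order 2. The three extensions have 2-class groups of rank 1, so uniqueness fails.

For $d=-10020$ exactly one $J$ has rank 2, namely the 2-torsion subgroup of $A$. Here $A/J\simeq(2,8)$, whereas $G/G_3$ has exponent 4. So the extension of maximal rank is unique, but its Galois group over $k$ is not $G/G_3$.
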